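\documentclass[reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbf H}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cu}{curl}

\begin{document}

\title[Small Alfv\'en number limit of compressible ideal MHD]
{Small Alfv\'en number limit of the compressible non-isentropic ideal
magnetohydrodynamic equations with general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider compressible non-isentropic ideal magnetohydrodynamics in $\R^3$, in a strong uniform magnetic field, at fixed Mach number and with large ill-prepared data. The initial density is a short-range perturbation of a constant and lies near a profile, of arbitrary amplitude, that satisfies the Herglotz non-trapping condition. We prove that the solutions exist and stay bounded in $H^s$ on a time interval independent of the Alfv\'en number $\e$. They converge locally, at the rate $\sqrt\e$, to one-dimensional gas dynamics along the field lines. We also show that the uniform bound fails on the torus, for long-range densities, and near radial profiles that strictly violate the Herglotz condition.
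\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the motion of a compressible, perfectly conducting gas in $\R^3$ when the magnetic field is very strong and the initial data are not prepared. With the Mach number fixed and the Alfv\'en number denoted by $\e$, the ideal magnetohydrodynamic (MHD) equations are
\begin{align*}
&\p_t\rho+\dv(\rho u)=0,\qquad \p_tS+u\cdot\nabla S=0,\\
&\rho(\p_tu+u\cdot\nabla u)+\nabla p=\e^{-2}(\cu\HH)\times\HH,\\
&\p_t\HH=\cu(u\times\HH),\qquad \dv\HH=0 .
\end{align*}
The unknowns are the density $\rho$, the velocity $u$, the pressure $p$, the entropy $S$ and the magnetic field $\HH$. The equation of state $\rho=\varrho(p,S)$ is smooth and positive for $p>0$, and $a:=\varrho^{-1}\p_p\varrho>0$. At infinity $(p,S)$ tends to a constant state $(\underline p,\underline S)$, normalized by $\varrho(\underline p,\underline S)=1$.

Putting $\HH=e_3+\e b$, we obtain the symmetric hyperbolic system
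\begin{equation}\label{mhd}
\begin{aligned}
&a(\p_t+u\cdot\nabla)p+\dv u=0,\qquad (\p_t+u\cdot\nabla)S=0,\\
&\rho(\p_t+u\cdot\nabla)u+\nabla p+\frac1\e\,\HH\times\cu b=0,\\
&(\p_t+u\cdot\nabla)b+\frac1\e\,(\HH\dv u-\HH\cdot\nabla u)=0,
\end{aligned}
\end{equation}
which propagates the constraint $\dv b=0$. We write $x=(x_h,x_3)$ and $u=(u_h,u_3)$, and group the unknowns into fast and slow ones:
\[
U=(u_h,b),\qquad V=(p-\underline p,\,u_3,\,S-\underline S),\qquad W=(U,V).
\]
As $\e\to0$, the singular terms formally impose $\p_3u_h=0$ and $\p_3b=\nabla b_3$. For square integrable fields with $\dv b=0$ this means $U=0$. The expected limit is therefore gas dynamics on each field line, with $x_h$ as a parameter:
\begin{equation}\label{lim}
\begin{aligned}
&a(\bar p,\bar S)(\p_t\bar p+\bar u\,\p_3\bar p)+\p_3\bar u=0,\\
&\varrho(\bar p,\bar S)(\p_t\bar u+\bar u\,\p_3\bar u)+\p_3\bar p=0,\qquad
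\p_t\bar S+\bar u\,\p_3\bar S=0 .
\end{aligned}
\end{equation}
Our purpose is to justify this limit when $U|_{t=0}$ is of order one.

We first recall what is known. The problem goes back to Klainerman and Majda \cite{KM}. It lies outside their general theory, because $\p_tu_h$ is of size $1/\e$ and is multiplied by a density whose gradient is of order one. Browning and Kreiss \cite{BK} treated systems of this kind for data so well prepared that several time derivatives are initially bounded. When the Mach number also tends to zero, the density variations are small. In that regime Ju, Schochet and Xu \cite{JSX} studied domains with boundaries, and Cheng, Ju and Schochet \cite{CJS1,CJS2} obtained three-scale limits for well-prepared data. Strong-field limits of weak solutions have been studied for an anisotropic scaling \cite{BC} and for a reduced model \cite{FKW}. For incompressible MHD the limit is much better understood; see Goto \cite{Go} and, for general data, Cai, Cui, Jiang and Liu \cite{CCJL} and Jiang, Ren and Zhou \cite{JRZ}. The last two papers record the case of three-dimensional compressible ideal MHD with general data as open, and refer to a remark in Majda's book \cite{Ma}. We know of no earlier uniform existence result for \eqref{mhd} with general three-dimensional data.

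A coefficient of order one in front of a fast time derivative also occurs in the non-isentropic low Mach number limit. M\'etivier and Schochet \cite{MS} dealt with it by estimating separately the powers of the singular operator and a vorticity. Jiang, Ju and Li \cite{JJL} carried this scheme over to viscous MHD without magnetic diffusivity. They used the coupling between the fluid and the field to move an excess derivative from the magnetic field to the velocity; see also \cite{JJL2} for the ideal case. In these works the vorticity is a slow variable. In \eqref{mhd} it is carried by Alfv\'en waves, whose speed $1/(\e\sqrt\rho)$ changes from one field line to the next.

We supplement \eqref{mhd} with data $W|_{t=0}=W_0=(U_0,V_0)$, which may depend on $\e$, and write $\rho_0=\varrho(p_0,S_0)$. Let $\jb x=(1+|x|^2)^{1/2}$, and let $B_y$ be the unit ball centered at $y$. A \emph{profile} is a smooth positive function $\rho_*$ such that $\rho_*-1$ has compact support in some ball $\{|x|<R_0\}$.

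\begin{thm}\label{main}
Let $s\ge4$ be an integer, let $1<\kappa<2$, and let $\rho_*$ be a profile with
\begin{equation}\label{herg}
2\rho_*+x\cdot\nabla\rho_*>0\quad\text{on }\R^3 .
\end{equation}
There is $\delta=\delta(\rho_*,\kappa)>0$ such that, for every $M_0>0$, one can find $T,\e_0,N>0$ with the following property. Suppose that $0<\e\le\e_0$, $\dv b_0=0$, and
\begin{gather}
\|W_0\|_{H^s}+\|1/p_0\|_{L^\infty}+\sup_y\,\jb y^\kappa\|V_0\|_{H^s(B_y)}\le M_0,\label{data1}\\
|\rho_0-\rho_*|+|\nabla(\rho_0-\rho_*)|\le\delta\jb x^{-\kappa}.\label{data2}
\end{gather}
Then \eqref{mhd} has a unique solution $W\in C([0,T];H^s(\R^3))$, and
\begin{equation}\label{unif}
\sup_{0\le t\le T}\|W(t)\|_{H^s}\le N .
\end{equation}
Moreover, the solution $\bar V=(\bar p-\underline p,\bar u,\bar S-\underline S)$ of \eqref{lim} with data $V_0$ belongs to $C([0,T];H^s)$, and for every $y\in\R^3$
\begin{equation}\label{rate}
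\|U\|_{L^2(0,T;H^s(B_y))}+\|V-\bar V\|_{L^\infty(0,T;H^{s-1}(B_y))}\le N\sqrt\e .
\end{equation}
\end{thm}

The fast data $U_0$ are arbitrary in $H^s$, subject only to $\dv b_0=0$. The profile $\rho_*\equiv1$ is allowed, and \eqref{herg} puts no bound on $\max\rho_*/\min\rho_*$. For radial profiles, \eqref{herg} is the Herglotz condition that no ray of speed $\rho_*^{-1/2}$ be trapped. Our second result shows that none of the three structural hypotheses (the whole space, $\kappa>1$, and \eqref{herg}) can be dropped.

\begin{thm}\label{sharp}
Let $s\ge4$ be an integer and $\delta>0$. Let $\varrho=p^{1/\Gamma}e^{-S/\Gamma}$ with $\Gamma>1$, and $(\underline p,\underline S)=(1,0)$. Consider smooth data, independent of $\e$, with $p_0=1$, $u_{0,3}=0$ and $b_0=0$. In each of the following cases there are no $T,\e_0,N>0$ such that the solutions exist on $[0,T]$ and satisfy \eqref{unif} for all $\e\le\e_0$:
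\begin{enumerate}
\item[(i)] a suitable datum on $\mathbb T^3$ with $\|\rho_0-1\|_{H^s}\le\delta$;
\item[(ii)] a suitable datum on $\R^3$ satisfying \eqref{data1}--\eqref{data2} with $\kappa=1$, $\rho_*\equiv1$;
\item[(iii)] the set of all data for which $\rho_0-\rho_*$ and $u_{0,h}$ belong to $C_c^\infty(\{|x|<R_0\})$ and have $H^s$ norm at most $\delta$, where $\rho_*$ is any radial profile such that $2\rho_*+x\cdot\nabla\rho_*<0$ at some point.
\end{enumerate}
\end{thm}

Thus the range $\kappa>1$ is optimal, and for radial profiles so is \eqref{herg}, up to the case of equality. Theorem \ref{sharp} concerns the bound \eqref{unif}; we do not claim that the lifespan tends to zero in these examples.

Let us outline the proof of Theorem \ref{main}. We keep the scheme of \cite{MS,JJL}. Powers of the singular operator, which here take the form $(\e\p_t)^k$, and the vorticity are estimated separately and then recombined by a div--curl inequality. Since the vorticity is fast, terms of size $|\nabla\rho|/\e$ remain. We control them by proving that the fast waves spend a time $O(\e)$ in each unit ball. This requires two new steps.

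The first is a local energy estimate for the coupled fast magnetosonic and Alfv\'en waves. We construct a multiplier of Morawetz type \cite{Mo} which is positive up to a vorticity term. The weight of that term is integrable along field lines and vanishes to second order on the $x_3$-axis. It can be controlled by a one-dimensional weighted estimate, in the tradition of \cite{BSS,Al}, and it becomes small when the multiplier is dilated. This is what permits large density variations.

The second step shows that the fast waves leave behind a density perturbation of size only $O(\e)$, up to the highest derivative. Here one derivative too many falls on the magnetic field, and we move it to the velocity as in \cite{JJL}. In \cite{JJL} the resulting term is absorbed by the viscosity. We have no viscosity, but the term turns out to be an exact time derivative up to lower-order terms.

Section 2 contains the notation and two linear lemmas. The uniform estimates are derived in Section 3, and the limit is taken in Section 4. Section 5 proves Theorem \ref{sharp}.

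\section{Preliminary}

(1) We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^3)$, and $\|\cdot\|_m$ for the $H^m$ norm. The positive constants $c,K$ depend only on $\rho_*$ and $\kappa$. The constants $C_0$ and the increasing functions $C(\cdot)$ may also depend on $s$, $M_0$, $\delta$ and $\varrho$. All may change from line to line, and none depends on $\e$, $T$, or the parameters $y,R$ below. We set
\[
\sigma=\jb x^{-\kappa},\qquad \ell=\frac{|x_h|}{\jb{x_h}},\qquad \nu=\ell^2\sigma+|x_h|^2\jb x^{-3},
\]
so that
\begin{equation}\label{nuint}
\int_\R\nu\,dx_3\le K\ell^2,\qquad \int_\R|\nabla\nu|\,dx_3\le K .
\end{equation}
For a scalar weight $f$, $y\in\R^3$ and $R\ge1$, we put $f_{y,R}(x)=R^{-1}f((x-y)/R)$.

(2) For $v:\R^3\to\R^2$ and $b:\R^3\to\R^3$ let
\[
\cC v=(\p_3v,-\dv_hv),\qquad \cC^*b=\nabla_hb_3-\p_3b_h=(e_3\times\cu b)_h .
\]
We also write $\cu_hv=\p_1v_2-\p_2v_1$, $\nabla_h^\perp=(-\p_2,\p_1)$ and $Q_{jk}=\p_jv_1\p_kv_2-\p_kv_1\p_jv_2$. Then
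\begin{gather}
|\nabla v|^2=|\cC v|^2+|\cu_hv|^2-2Q_{12},\label{null1}\\
\int d\,Q_{jk}=\int v_1(\p_kd\,\p_jv_2-\p_jd\,\p_kv_2)\label{null2}
\end{gather}
for any bounded Lipschitz function $d$. We have the div--curl identities
\begin{equation}\label{dc}
\|\nabla v\|^2=\|\cC v\|^2+\|\cu_hv\|^2,\quad
\|\nabla b\|^2=\|\cC^*b\|^2+\|\cu_hb_h\|^2+\|\dv b\|^2 .
\end{equation}

(3) For integers $k,l\ge0$ with $k+l\ge2$, Sobolev's inequality gives
\begin{equation}\label{prod}
\|fg\|_{L^2(B_y)}\le K\|f\|_{H^k(B_y)}\|g\|_{H^l(B_y)} .
\end{equation}
Let $\|f\|_{m,\varphi}^2=\sum_{|\alpha|\le m}\|\varphi\p_x^\alpha f\|^2$, and let $\varphi_i=e^{-a_i\jb{x-y}}$ with $0\le a_i\le1$. Summing \eqref{prod} over a covering by unit balls, we get
\begin{equation}\label{comm}
\|\varphi_1\varphi_2[\p_x^\alpha,f]g\|\le C_0\|\nabla f\|_{s-1,\varphi_1}\|g\|_{s-1,\varphi_2},\qquad|\alpha|\le s .
\end{equation}

(4) For functions of $(\tau,x)\in[0,\tau_*]\times\R^3$, with $\iint$ the integral over this set, define
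\begin{align*}
\|F\|_\cE&=\sup_\tau\|F(\tau)\|+\sup_y\Big(\iint\sigma_{y,1}|F|^2\Big)^{1/2},\\
\|f\|_*&=\inf_{f=f_1+f_2}\big(\|\sigma^{-1/2}f_1\|_{L^2L^2}+\|f_2\|_{L^1L^2}\big).
\end{align*}
Thus $\iint|f||F|\le\|f\|_*\|F\|_\cE$. If $\|f\|_{L^2(B_y)}\le(A\sigma(y)+A')\|F\|_{L^2(B_y)}$ for all $\tau$ and $y$, then
\begin{equation}\label{split}
\|f\|_*\le K(A+A'\tau_*)\|F\|_\cE,\qquad \|f\|_\cE\le K(A+A')\|F\|_\cE .
\end{equation}
To see this, tile $\R^3$ by unit cubes, and let $f_1$ be the part of $f$ in the cubes whose centers satisfy $A\sigma(y)\ge A'$.

Our first lemma is an estimate of Agmon--H\"ormander type \cite{AH} for constant density.

\begin{lem}\label{free}
Let $\p_\tau v+\cC^*b=f$, $\p_\tau b-\cC v=g$ and $\dv b=0$. Then for all $y\in\R^3$ and $R\ge1$,
\[
\iint\sigma_{y,R}|(v,b)|^2\le K\big(\|(v,b)(0)\|+\|f\|_*+\|g\|_{L^1L^2}\big)^2 .
\]
\end{lem}

\begin{proof}
Since $\kappa>1$, a dyadic decomposition reduces the claim to the same bound for $r^{-1}\iint1_B|(v,b)|^2$, where $B$ is any ball of radius $r$.

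Let $\cK(\tau)$ be $\cos(\tau|\nabla|)$, $\sin(\tau|\nabla|)$, or one of the translations $e^{\pm\tau\p_3}$. By the strong Huygens principle, the kernel of $\cos(\tau|\nabla|)$ is supported in $\{|x|=|\tau|\}$. Hence for $\tau,\tau'\ge0$ the contraction $1_B\cK(\tau)\cK(\tau')^*1_B$ vanishes when $|\tau-\tau'|>2r$. The $TT^*$ argument gives
\begin{equation}\label{tt}
\int_0^\infty\|1_B\cK(\tau)\phi\|^2d\tau\le4r\|\phi\|^2 .
\end{equation}
On the subspace $\xi\cdot\hat b=0$, the symbol of the system is skew-Hermitian with eigenvalues $\pm i|\xi|$ and $\pm i\xi_3$. So the solution group is a finite sum of operators $\cK(\tau)$ composed with bounded Fourier multipliers. Since $\dv g=0$, \eqref{tt} and Minkowski's inequality take care of the initial data, of $g$, and of the $L^1L^2$ part of $f$.

It remains to treat a source $(f,0)$ with $\sigma^{-1/2}f\in L^2L^2$. Let $\mathbb Q=\nabla_h\Delta_h^{-1}\dv_h$ and $\mathbb P=1-\mathbb Q$. Since $\kappa<2$, $\jb x^\kappa$ is an $A_2$ weight in $x_h$, uniformly in $x_3$. Hence $\mathbb P$ and $\mathbb Q$ are bounded on $L^2(\sigma^{-1}dx)$ \cite[Chapter V]{St}. The group maps $(\phi,0)$ to
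\begin{align*}
v&=\tfrac12(e^{\tau\p_3}+e^{-\tau\p_3})\mathbb P\phi+\cos(\tau|\nabla|)\mathbb Q\phi,\\
b&=\big(\tfrac12(e^{\tau\p_3}-e^{-\tau\p_3})\mathbb P\phi,\,0\big)+\cC|\nabla|^{-1}\sin(\tau|\nabla|)\mathbb Q\phi .
\end{align*}
We therefore need only estimate $\int_0^\tau\cK(\tau-\tau')f(\tau')d\tau'$, where now $\cK(\tau)$ is $e^{\pm\tau\p_3}$, $\cos(\tau|\nabla|)$ or $\p_j|\nabla|^{-1}\sin(\tau|\nabla|)$.

These operators and their adjoints satisfy \eqref{tt}, and their kernels are supported in $\{|x|=\tau\}$. If $B'$ is a ball of radius $r'$, then $1_B\cK(\tau)1_{B'}$ vanishes for $\tau\ge0$ outside an interval of length $2(r+r')$. By the Cauchy--Schwarz inequality,
\[
\sup_{z\in\R}\Big\|\int_0^\infty e^{-iz\tau}1_B\cK(\tau)1_{B'}\,d\tau\Big\|_{L^2\to L^2}
\le\sqrt{8(r+r')\min(r,r')}\le4\sqrt{rr'} .
\]
We apply Plancherel's theorem in $\tau$ to the pieces of $f$ in $\{2^{k-1}\le\jb x<2^k\}$, with $r'=2^k$. The sum over $k$ converges because $\kappa>1$.
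\end{proof}

Next we construct the multiplier. By \eqref{herg} we can fix $\theta\in(0,1)$ such that
\begin{equation}\label{theta}
\theta\rho_*+\tfrac12x\cdot\nabla\rho_*\ge c .
\end{equation}

\begin{lem}\label{mult}
There are a smooth vector field $X$ and a smooth function $\vartheta$, bounded together with their derivatives, with $X(x)=x+O(|x|^2)$, $\vartheta(0)=\theta$ and $\vartheta\ge c\sigma$, such that the following holds. Put
\[
X^{y,R}(x)=X\Big(\frac{x-y}R\Big),\qquad G=X^{y,R}\cdot\nabla+\tfrac12\dv X^{y,R}-\vartheta_{y,R}.
\]
Then for all $v\in H^2(\R^3;\R^2)$,
\[
(\cC v,\cC Gv)\ge c\int\sigma_{y,R}|\cC v|^2-K\int\big(\nu_{y,R}|\cu_hv|^2+R^{-2}\sigma_{y,R}|v|^2\big).
\]
\end{lem}

\begin{proof}
By translation and scaling we may take $y=0$ and $R=1$. Write $\omega=\cu_hv$.

\emph{Step 1: the weight.} Let $\Phi_1=(\jb{x_h}^4+\jb{x_3}^4)^{1/4}$. Then $|\p^\beta\Phi_1|\le K_\beta\jb x^{1-|\beta|}$, $\nabla\Phi_1(0)=0$, and $\nabla^2\Phi_1(0)$ is a multiple of the identity. The Hessian is positive definite everywhere, because $\Phi_1$ is a convex function of $(\jb{x_h},\jb{x_3})$ with positive partial derivatives. Moreover,
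\[
|\nabla^2\Phi_1|\le K\jb{x_h}^2\jb x^{-3}.
\]
This is clear when $\jb{x_h}\ge\jb{x_3}$. Otherwise write $\Phi_1=\jb{x_3}+\jb{x_h}^4\jb{x_3}^{-3}F(\jb{x_h}^4\jb{x_3}^{-4})$, with $F$ smooth on $[0,1]$. Each derivative of the last term gains a factor $\jb{x_h}^{-1}$.

Define
\[
\Phi(x)=c_0\int_1^\infty\lambda^{1-\kappa}\big(\Phi_1(x/\lambda)-\Phi_1(0)\big)d\lambda,\qquad X=\nabla\Phi,\qquad A=\nabla^2\Phi,
\]
with $c_0$ chosen so that $A(0)$ is the identity. Then $X$ is bounded, and
\begin{equation}\label{hess}
c\sigma\le A\le K(\sigma+|x_h|^2\jb x^{-3}),\qquad |\nabla A|\le K\jb x^{-2}\le K\sigma .
\end{equation}
The lower bound comes from the range $\lambda\ge\jb x$. The upper bounds come from integrating $\lambda^{-\kappa}(\lambda^2+|x_h|^2)(\lambda+|x|)^{-3}$ and $\lambda^{-\kappa}(\lambda+|x|)^{-2}$.

If $|\nabla\vartheta|\le K\sigma$, commuting $\cC$ with $G$ gives
\begin{equation}\label{m1}
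(\cC v,\cC Gv)\ge\int\big(\cQ-\vartheta|\cC v|^2-K\sigma|v||\cC v|\big),
\end{equation}
where
\[
\cQ=\sum_{i\le2,\ j\le3}\big(A_{3j}\p_3v_i+A_{ij}\dv_hv\big)\p_jv_i .
\]

\emph{Step 2: a bound used away from the axis.} Expanding both sides, one checks that
\[
\cQ=\sum_{i\le2}A\nabla v_i\cdot\nabla v_i+\omega\,(Ae_2\cdot\nabla v_1-Ae_1\cdot\nabla v_2)+\sum_{j\le3}(A_{1j}Q_{j2}+A_{2j}Q_{1j}).
\]
The Cauchy--Schwarz inequality for the form $A$ then yields
\begin{equation}\label{m2}
\cQ\ge c\sigma|\nabla v|^2-\tfrac12(A_{11}+A_{22})\omega^2+\sum_{j\le3}(A_{1j}Q_{j2}+A_{2j}Q_{1j}).
\end{equation}

\emph{Step 3: a bound near the axis.} By rotational symmetry, $A(0,x_3)=\operatorname{diag}(m,m,m')$. The function $m_*(x_3)=\min(m,m')$ satisfies $m_*\ge c\sigma$ and $m_*(0)=1$. For $|x_h|\le1$, \eqref{hess} gives
\[
\cQ\ge m_*|\cC v|^2-K|x_h|\sigma|\cC v||\nabla v| .
\]
Fix $\theta'\in(\theta,1)$. By Young's inequality, with a suitable $K$,
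\[
\cQ\ge\tfrac{1+\theta'}2m_*|\cC v|^2+|x_h|^2\sigma|\nabla v|^2-K|x_h|^2\sigma|\nabla v|^2 .
\]
We insert \eqref{null1} in the last term. For $|x_h|\le r_0$, with $r_0$ small, we obtain
\begin{equation}\label{m3}
\cQ\ge\theta'm_*|\cC v|^2+|x_h|^2\sigma|\nabla v|^2-K|x_h|^2\sigma(\omega^2-2Q_{12}).
\end{equation}

\emph{Step 4: conclusion.} Let $\zeta(x_h)\in[0,1]$ be smooth, equal to $1$ for $|x_h|\le r_0/2$ and to $0$ for $|x_h|\ge r_0$. Multiply \eqref{m3} by $\zeta$ and \eqref{m2} by $1-\zeta$, and add. By \eqref{hess},
\[
\cQ\ge\theta'\zeta m_*|\cC v|^2+c\ell^2\sigma|\nabla v|^2-K\nu\omega^2+\sum d_{jk}Q_{jk},\qquad|\nabla d_{jk}|\le K\ell\sigma .
\]
By \eqref{null2}, the integral of the last sum is at most $K\int\ell\sigma|v||\nabla v|$ in absolute value. Young's inequality and $|\cC v|^2\le2|\nabla v|^2$ give
\[
\int\cQ\ge\int\big(\vartheta_1|\cC v|^2-K\nu\omega^2-K\sigma|v|^2\big),\qquad \vartheta_1=\theta'\zeta m_*+c\ell^2\sigma .
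\]
The function $\vartheta_1$ is continuous, $\vartheta_1\ge c\sigma$, and $\vartheta_1(0)>\theta$. So there is a smooth $\vartheta$, equal to a multiple of $\sigma$ outside a compact set, with $\vartheta(0)=\theta$ and $c\sigma\le\vartheta\le\vartheta_1-c\sigma$. The lemma now follows from \eqref{m1}.
\end{proof}

\section{Uniform estimates}

In this section $\e\le1$, and we use the fast time $\tau=t/\e\in[0,\tau_*]$, where $\tau_*=T/\e$. With $D=\p_\tau+\e u\cdot\nabla$, the system \eqref{mhd} reads
\begin{align}
&aDp+\e\dv u=0,\qquad DS=0,\label{ep}\\
&\rho Du+\e\nabla p+\HH\times\cu b=0,\label{eu}\\
&Db=\HH\cdot\nabla u-\HH\dv u,\qquad\dv b=0.\label{eb}
\end{align}
Space-time derivatives are written $\p^\gamma=\p_\tau^{\gamma_0}\p_1^{\gamma_1}\p_2^{\gamma_2}\p_3^{\gamma_3}$, and $\p=(\p_\tau,\nabla)$. The letter $\alpha$ is reserved for spatial multi-indices. Put
\[
\cM=\cM(T)=\sum_{|\gamma|\le s}\|\p^\gamma U\|_\cE+\sup_\tau\big(\|V\|_s+\|1/p\|_{L^\infty}\big).
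\]
The existence part of Theorem \ref{main} rests on the following a priori estimate.

\begin{thm}\label{apriori}
There are $\delta=\delta(\rho_*,\kappa)\in(0,1)$, a constant $C_0$ and a function $C(\cdot)$ with the following property. Let $W\in C^\infty([0,\tau_*];H^\infty)$ be a solution whose data satisfy \eqref{data1}, and \eqref{data2} with $2\delta$ in place of $\delta$. If
\begin{equation}\label{small}
(T+\e)C(\cM)\le1,
\end{equation}
then $\cM\le C_0$.
\end{thm}

During the proof we enlarge the function in \eqref{small} finitely many times. Each quantity $(T+\e)C(\cM)$ that occurs may thus be taken as small as we need. In particular $\e|b|\le1/2$.

By the equations, $\|\p^\gamma W\|_{s-|\gamma|}\le C(\cM)$ for $|\gamma|\le s$, and at $\tau=0$ these norms are at most $C_0$. Since $(\HH\times\cu b)_3=\e(b\times\cu b)_3$, we also have
\begin{equation}\label{slowt}
\|\p^\gamma\p_\tau(V,\rho,a)\|_{s-1-|\gamma|}\le\e C(\cM),\qquad|\gamma|\le s-1 .
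\end{equation}
Hence $(p,S)$ stays uniformly within $TC(\cM)$ of $(p_0,S_0)$, and $p$, $\rho$, $a$ lie between $1/C_0$ and $C_0$.

We write $\cO(\e)$ for any function whose $L^2$ norm is at most $\e C(\cM)$ at every time. By \eqref{small}, $\|\cO(\e)\|_*+\|\cO(\e)\|_\cE\le1$.

We start with the slow variables.

\begin{lem}\label{slow}
We have $\|V\|_s\le C_0$, and for all $\tau$, $x$, $y$,
\begin{gather}
\|V\|_{H^s(B_y)}+\|\rho-1\|_{H^s(B_y)}\le C_0\sigma(y)+\e C(\cM),\label{wake}\\
|\rho-\rho_*|+|\nabla(\rho-\rho_*)|\le3\delta\sigma(x)+\e C(\cM).\label{close}
\end{gather}
\end{lem}

\begin{proof}
We treat two cases together: either $\varphi=e^{-\jb{x-y}}$ and $\eta=\e$, or $\varphi=1$ and $\eta=T+\e$. Set
\[
Z=\eta+\sup_\tau\|V\|_{s,\varphi},\qquad \mathcal U(\tau)=\sum_{|\gamma|\le s}\int\varphi|\p^\gamma U|^2 .
\]
In both cases $\e\int_0^{\tau_*}\mathcal U\,d\tau\le\eta C(\cM)$. In this proof $r$ denotes any function with $\|\varphi r\|\le\e C(\cM)(Z+\mathcal U)$. Thus
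\begin{equation}\label{rint}
\int_0^{\tau_*}\|\varphi r\|\,d\tau\le C(\cM)(TZ+\eta).
\end{equation}

\emph{Step 1: equations along the field.} Let $n=\HH/|\HH|$ and $\p_n=n\cdot\nabla$. Then $n=e_3+\e(b_h,0)+\e^2\tilde n(\e,b)$ with $\tilde n$ smooth. The $n$-component of \eqref{eb} gives $\dv u=n\cdot\p_nu-|\HH|^{-1}n\cdot Db$, and the Lorentz force is orthogonal to $n$. Therefore
\begin{equation}\label{along}
Dp-\frac{\e}{a|\HH|}\,n\cdot Db+\frac\e a\,n\cdot\p_nu=0,\qquad n\cdot Du+\frac\e\rho\,\p_np=0 .
\end{equation}
For $|\alpha|\le s$ define
\begin{gather*}
p_\alpha=\p^\alpha(p-\underline p),\quad S_\alpha=\p^\alpha(S-\underline S),\quad w_\alpha=n\cdot\p^\alpha u,\quad\beta_\alpha=n\cdot\p^\alpha b,\\
P_\alpha=p_\alpha-\frac{\e\beta_\alpha}{a|\HH|},
\end{gather*}
so that $(P_\alpha,w_\alpha,S_\alpha)=\p^\alpha V+\cO(\e)$. We claim that
\begin{equation}\label{sl}
aDP_\alpha+\e\p_nw_\alpha=r,\qquad\rho Dw_\alpha+\e\p_np_\alpha=r,\qquad DS_\alpha=r .
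\end{equation}

To see this, apply $\p^\alpha$ to \eqref{along} and to $DS=0$. If $F$ is a smooth function of $(V,\e b)$, then $|DF|\le\e C(\cM)$ and $\|\nabla F\|_{s-1,\varphi}\le C(\cM)Z$. By \eqref{comm}, the terms $\e[\p^\alpha,F]\p W$ and $\e[\p^\alpha,u]\cdot\nabla V$ are of type $r$. So is $\e\,\cO(\e)$, which covers $\e(DF)\p^\alpha b$, $\e(\p_nn)\cdot\p^\alpha u$, $\e[\p^\alpha,D]b$ and $(n-e_3)\cdot[\p^\alpha,D]u$. The only other remainder is
\[
Dn\cdot\p^\alpha u-[\p^\alpha,n]\cdot Du=\e\,\p_\tau b_h\cdot\p^\alpha u_h-\e[\p^\alpha,b_h]\cdot\p_\tau u_h+\e\,\cO(\e).
\]
It is of type $r$ by \eqref{prod} and \eqref{comm}, with $\varphi_1=\varphi_2=\varphi^{1/2}$. This proves \eqref{sl}.

\emph{Step 2: transfer of one derivative.} Multiply \eqref{sl} by $\varphi^2(P_\alpha,w_\alpha,S_\alpha)$. With $\varkappa=\e^2/(a|\HH|^2)$, we have
\[
\e(P_\alpha\p_nw_\alpha+w_\alpha\p_np_\alpha)=\e\p_n(p_\alpha w_\alpha)-\varkappa|\HH|\beta_\alpha\p_nw_\alpha .
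\]
Hence
\begin{equation}\label{en1}
\frac12\frac d{d\tau}\int\varphi^2(aP_\alpha^2+\rho w_\alpha^2+S_\alpha^2)=\mathcal B_\alpha+O\big(\e C(\cM)Z(Z+\mathcal U)\big),
\end{equation}
where $\mathcal B_\alpha=\int\varphi^2\varkappa|\HH|\beta_\alpha\p_nw_\alpha$. If $|\alpha|\le s-1$, then $|\mathcal B_\alpha|\le\e^2C(\cM)\|W\|_{s,\varphi}^2$.

At top order $\mathcal B_\alpha$ contains $s+1$ derivatives of the velocity. Fix $\alpha$ with $|\alpha|=s-1$, and write $\alpha(i)=\alpha+e_i$ for $i=1,2,3$, and $\xi=\dv\p^\alpha u$. Because $\dv b=0$, the principal part of $\dv(\HH\times\cu b)$ is $\HH\cdot\Delta b$. So \eqref{ep}--\eqref{eb} give
\begin{align*}
D\beta_{\alpha(i)}&=|\HH|(\p_nw_{\alpha(i)}-\p_i\xi)+r',\qquad aDp_{\alpha(i)}=-\e\p_i\xi+r',\\
\rho D\xi&=-\sum_i\big(\e\p_ip_{\alpha(i)}+|\HH|\p_i\beta_{\alpha(i)}\big)+r',
\end{align*}
with $\|\varphi r'\|\le C(\cM)\|W\|_{s,\varphi}$. Multiply these equations by $\varphi^2\varkappa\beta_{\alpha(i)}$, $\varphi^2\varkappa p_{\alpha(i)}$ and $\varphi^2\varkappa\xi$. On the right, the principal terms containing $\xi$ combine into $\p_i(\xi\beta_{\alpha(i)})$ and $\p_i(\xi p_{\alpha(i)})$, which we integrate by parts. We find
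\begin{multline}\label{en2}
\frac12\frac d{d\tau}\int\varphi^2\varkappa\Big(\rho\xi^2+\sum_i\big(\beta_{\alpha(i)}^2+ap_{\alpha(i)}^2\big)\Big)\\
=\sum_i\mathcal B_{\alpha(i)}+O\big(\e^2C(\cM)\|W\|_{s,\varphi}^2\big).
\end{multline}
The integral on the left is at most $\e^2C(\cM)$. Also $\|W\|_{s,\varphi}^2\le Z^2+\mathcal U$ and $\e\le\eta\le Z$.

\emph{Step 3: conclusion.} Add \eqref{en1} over all multi-indices of length at most $s-1$, and over $\alpha(i)$ for all pairs $(\alpha,i)$ with $|\alpha|=s-1$. Subtract the identities \eqref{en2} and integrate in time. The top-order terms $\mathcal B_{\alpha(i)}$ cancel, and
\[
Z^2\le C_0\|V_0\|_{s,\varphi}^2+C(\cM)(TZ^2+\eta Z).
\]
By \eqref{small}, $Z\le C_0\|V_0\|_{s,\varphi}+\eta C(\cM)$. For $\varphi=1$ this gives $\|V\|_s\le C_0$. For $\varphi=e^{-\jb{x-y}}$ we have $\|V_0\|_{s,\varphi}\le C_0\sigma(y)$, and \eqref{wake} follows.

Finally, for $|\alpha|\le s-1$, \eqref{sl} shows that $\p_\tau P_\alpha$ and $\p_\tau S_\alpha$ are themselves of type $r$. By \eqref{rint},
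\[
\|(p,S)(\tau)-(p_0,S_0)\|_{H^3(B_y)}\le C(\cM)(T\sigma(y)+\e).
\]
Since $H^3(B_y)\subset C^1$, this and \eqref{small} give \eqref{close}.
\end{proof}

We take $\delta$ so small that \eqref{close} implies $c\le\rho\le K$. The fast variables are estimated by induction. For $|\gamma|\le s-1$ put
\[
Y_\gamma=\|\p^\gamma U\|_\cE+\|\p\p^\gamma U\|_\cE .
\]
Say that $\gamma'\prec\gamma$ if $|\gamma'|<|\gamma|$, or if $|\gamma'|=|\gamma|$ and $\gamma_0'>\gamma_0$. At each order, the pure time derivative therefore comes first. We fix $\gamma$ with $|\gamma|\le s-1$ and assume that
\begin{equation}\label{ind}
Y_{\gamma'}\le C_0\quad\text{for all }\gamma'\prec\gamma ;
\end{equation}
for $\gamma=0$ this assumption is empty. Write $Y=Y_\gamma$ and
\[
\tilde u=\p^\gamma u,\quad v=\tilde u_h,\quad\tilde b=\p^\gamma b,\quad
\Omega=\p^\gamma(\HH\cdot\cu u),\quad J=\p^\gamma(\HH\cdot\cu b).
\]
Then $\Omega=\cu_hv+\cO(\e)$ and $J=\cu_h\tilde b_h+\cO(\e)$. For the rest of this section, $f$ denotes any function with $\|f\|_*+\|f\|_\cE\le C_0$.

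\begin{lem}\label{eqs}
The commutators
\begin{equation}\label{comms}
[\p^\gamma,\rho]\p_\tau u_h,\qquad[\p^\gamma,\rho]\p\p_\tau u_h,\qquad[\p^\gamma,\nabla\rho]\p_\tau u_h
\end{equation}
are of type $f$. Moreover,
\begin{gather}
\rho\p_\tau v+\cC^*\tilde b=f,\qquad\p_\tau\tilde b-\cC v=\cO(\e),\qquad\dv\tilde b=0,\label{f1}\\
\rho\p_\tau^2\tilde u+(\cC^*\cC v,0)=\e\sum_{i,j=0}^3g^{ij}\p_i\p_j\tilde u+(f,0)+\cO(\e),\label{f2}\\
\rho D\Omega-\HH\cdot\nabla J=-\nabla_h^\perp\rho\cdot\p_\tau v+f,\qquad DJ-\HH\cdot\nabla\Omega=\cO(\e).\label{f3}
\end{gather}
Here $\p_0=\p_\tau$, and the $g^{ij}=g^{ji}$ are symmetric matrices depending smoothly on $(\e,W)$.
\end{lem}

\begin{proof}
The commutators vanish if $\gamma=0$. Otherwise they are sums of terms $\p^\beta\rho\,\p^{\gamma'}u_h$ with $1\le|\beta|\le|\gamma|+1$ and $|\beta|+|\gamma'|\le|\gamma|+2$. If $\beta_0\ge1$, such a term is $\cO(\e)$ by \eqref{slowt} and \eqref{prod}. Suppose that $\beta_0=0$.

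Let $F$ be the list of all derivatives of $U$ that occur in some $Y_{\gamma''}$ with $\gamma''\prec\gamma$. It contains every derivative of order at most $|\gamma|$, and $\|F\|_\cE\le C_0$. If $|\beta|=1$, then either $|\gamma'|\le|\gamma|$, or $\p^{\gamma'}$ is a component of $\p\,\p_\tau\p^{\gamma-\beta}$. In both cases $\p^{\gamma'}u_h$ belongs to the list. If $|\beta|\ge2$, we apply \eqref{prod} with $k=s-|\beta|$ and $l=|\gamma|-|\gamma'|$; these are nonnegative, and $k+l\ge s-2\ge2$. In all cases
\[
\|\p^\beta\rho\,\p^{\gamma'}u_h\|_{L^2(B_y)}\le C_0\|\rho-1\|_{H^s(B_y)}\|F\|_{L^2(B_y)} .
\]
The first claim follows from \eqref{wake} and \eqref{split}. Applying $\p^\gamma$ to \eqref{eu} and \eqref{eb} gives \eqref{f1}.

Below, $q$ denotes any quadratic form in $\p W$ whose coefficients are smooth in $(\e,W)$. Thus $\e\p^\gamma q=\cO(\e)$. Apply $D$ to \eqref{eu}, and substitute $Dp$ and $Db$ from \eqref{ep} and \eqref{eb}. Since $D\rho=-\e\rho\dv u$ and $\p\HH=\e\p b$, we get $\sum_{i,j}A^{ij}\p_i\p_ju=\e q$, where
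\[
\sum_{i,j=0}^3A^{ij}\xi_i\xi_j=\rho(\xi_0+\e u\cdot\xi)^2\,\mathrm{Id}-\e^2a^{-1}\xi\xi^\top-E^\top E,\qquad E=(\HH\cdot\xi)\,\mathrm{Id}-\HH\xi^\top,
\]
for $\xi=(\xi_1,\xi_2,\xi_3)$. This symbol is symmetric, a fact familiar from \cite{FR}. The operator differs from $u\mapsto\rho\p_\tau^2u+(\cC^*\cC u_h,0)$ by terms carrying a factor $\e$. Now apply $\p^\gamma$. Using \eqref{comms} for the horizontal components and \eqref{slowt} for the third, we obtain \eqref{f2}.

Finally, take the curl of \eqref{eu} and \eqref{eb}, and then the scalar product with $\HH$. The term $\nabla\dv u\times\HH$ drops out, and we are left with
\begin{align*}
\rho D(\HH\cdot\cu u)-\HH\cdot\nabla(\HH\cdot\cu b)&=-\nabla_h^\perp\rho\cdot\p_\tau u_h+\e q,\\
D(\HH\cdot\cu b)-\HH\cdot\nabla(\HH\cdot\cu u)&=\e q .
\end{align*}
Applying $\p^\gamma$ and using \eqref{comms} gives \eqref{f3}.
\end{proof}

All the remaining estimates are expressed through the quantity
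\[
I^2=\int_0^{\tau_*}\!\!\int_{|x|\le R_0}|\p_\tau v|^2\,dx\,d\tau .
\]
We denote by $\cR$ any quantity bounded by $K\delta Y^2+C_0(1+Y)^{3/2}$. It is important that $K$ depends only on $\rho_*$ and $\kappa$.

\begin{lem}\label{energy}
For all $y\in\R^3$ and $R\ge1$,
\begin{gather}
\sup_\tau\big(\|\p^\gamma U\|^2+\|\p_\tau\p^\gamma U\|^2\big)\le C_0(1+Y),\label{e1}\\
\iint\sigma_{y,R}|\p^\gamma U|^2\le KI^2+\cR .\label{e2}
\end{gather}
\end{lem}

\begin{proof}
The system \eqref{ep}--\eqref{eb} has the form $A_0\p_\tau W+LW+\e\sum_jA_j\p_jW=0$. The $A_j$ are symmetric, and $A_0$ is diagonal with entries $\rho$, $a$ or $1$. The operator $L$ maps $U$ to $(\cC^*b,-\cC u_h)$ and $V$ to $0$; it is skew-adjoint with constant coefficients.

Apply $\p^\gamma$, or $\p^\gamma\p_\tau$. By \eqref{slowt}, all commutators are $\cO(\e)$, except for $[\p^\gamma,\rho]\p_\tau u_h$, or $[\p^\gamma,\rho]\p_\tau^2u_h$, in the equation for $u_h$. These are of type $f$, and in the energy identity they are paired with $v$ or $\p_\tau v$. They contribute at most $C_0Y$, and all other terms contribute at most $TC(\cM)$. This proves \eqref{e1}.

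Next, write the first equation of \eqref{f1} as $\p_\tau v+\cC^*\tilde b=(1-\rho)\p_\tau v+f$. By \eqref{close} and \eqref{split}, $\|(1-\rho)\p_\tau v\|_*\le KI+K\delta Y+1$. Lemma \ref{free} gives \eqref{e2}.
\end{proof}

We turn to the vorticity and the current.

\begin{lem}\label{alf}
Let $\mu(x)$ be smooth with $0\le\mu\le K$ and $\int_\R(\mu+|\nabla\mu|)dx_3\le K$. Put $k(x_h)=\int_\R\mu\,dx_3$ and $k_0=\max_{|x_h|\le R_0}k$. Then
\[
\sup_\tau\int k(\Omega^2+J^2)+\iint\mu(\Omega^2+J^2)\le Kk_0I^2+\cR .
\]
\end{lem}

\begin{proof}
Let $\psi=e^{\Lambda\arctan x_3}\big(k+\int_{-\infty}^{x_3}\mu\,dx_3'\big)$. If $\Lambda=\Lambda(\rho_*)$ is large enough, then
\[
0\le\psi\le Kk,\qquad|\nabla\psi|\le K,\qquad\min\{\p_3\psi,\ \p_3(\rho_*\psi)\}\ge c\big(\mu+k\jb{x_3}^{-2}\big).
\]
Set $F=-\nabla_h^\perp\rho\cdot\p_\tau v+f$. Multiply the two equations \eqref{f3} first by $k\Omega$ and $kJ$, and then by $\psi J$ and $\rho\psi\Omega$. Since $\p_3k=0$, we obtain
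\begin{align*}
\frac12\frac d{d\tau}\int k(\rho\Omega^2+J^2)&=\int kF\Omega+O(\e C(\cM)),\\
\frac d{d\tau}\int\rho\psi\Omega J+\frac12\int\big(\p_3(\rho\psi)\Omega^2+\p_3\psi\,J^2\big)&=\int\psi FJ+O(\e C(\cM)).
\end{align*}
We integrate in time, and use the first identity to bound the endpoint terms in the second. Note that $\|(\Omega,J)\|_\cE\le KY+1$. So the terms with $f$ are of type $\cR$. By \eqref{close}, the error made in replacing $\rho$ by $\rho_*$ in $F$ and in $\p_3(\rho\psi)$ is also of type $\cR$. Therefore
\begin{multline*}
\sup_\tau\int k(\Omega^2+J^2)+\iint\big(\mu+k\jb{x_3}^{-2}\big)(\Omega^2+J^2)\\
\le K\iint1_{|x|\le R_0}\,k\,|\p_\tau v|(|\Omega|+|J|)+\cR .
\end{multline*}
Young's inequality completes the proof.
\end{proof}

The next lemma is where \eqref{herg} takes effect.

\begin{lem}\label{mor}
We have
\[
I^2+\sup_y\iint\sigma_{y,1}\big(|\p_\tau v|^2+|\cC v|^2\big)\le\cR .
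\]
\end{lem}

\begin{proof}
Take the inner product of \eqref{f2} with $G\tilde u$, where $G$ is given by Lemma \ref{mult}, and integrate in time. First,
\[
(\rho\p_\tau^2\tilde u,G\tilde u)=\frac d{d\tau}(\rho\p_\tau\tilde u,G\tilde u)+\int\big(\vartheta_{y,R}\,\rho+\tfrac12X^{y,R}\cdot\nabla\rho\big)|\p_\tau\tilde u|^2+O(\e C(\cM)).
\]
Since $\p_\tau\tilde u_3=\cO(\e)$, the third component contributes at most $(T+\e)C(\cM)$. We have $\|Gv\|_\cE\le KY$. So by \eqref{e1} the endpoint terms are at most $C_0(1+Y)^{3/2}$, and $\iint|f||Gv|\le C_0Y$.

In the term with $g^{ij}$ we integrate by parts in the variable with index $i$. By the symmetry of the $g^{ij}$, the only resulting term with second derivatives is
\[
\sum_{i,j}g^{ij}\p_j\tilde u\cdot(X^{y,R}\cdot\nabla)\p_i\tilde u
=\tfrac12X^{y,R}\cdot\nabla\sum_{i,j}g^{ij}\p_j\tilde u\cdot\p_i\tilde u+O\big(C(\cM)|\p\tilde u|^2\big).
\]
We integrate by parts once more. Because of the factor $\e$, the whole term, including its endpoint values, is at most $(T+\e)C(\cM)$.

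We now apply Lemma \ref{mult}, replace $\rho$ by $\rho_*$ using \eqref{close}, and replace $\cu_hv$ by $\Omega$. This yields
\begin{multline}\label{M}
\iint\big(\vartheta_{y,R}\,\rho_*+\tfrac12X^{y,R}\cdot\nabla\rho_*\big)|\p_\tau v|^2+c\iint\sigma_{y,R}|\cC v|^2\\
\le K\iint\big(\nu_{y,R}\,\Omega^2+R^{-2}\sigma_{y,R}|v|^2\big)+\cR .
\end{multline}

Take first $y=0$. The coefficient of $|\p_\tau v|^2$ is positive for $|x|\ge R_0$. For $|x|\le R_0$ it equals
\[
R^{-1}\big(\theta\rho_*+\tfrac12x\cdot\nabla\rho_*\big)+O(KR^{-2}).
\]
By \eqref{nuint}, Lemma \ref{alf} applies to $\mu=\nu_{0,R}$, with $k_0\le KR^{-2}$. Together with \eqref{theta} and \eqref{e2}, this gives
\[
cR^{-1}I^2\le KR^{-2}I^2+\cR .
\]
Choosing $R$ large, depending only on $\rho_*$ and $\kappa$, we conclude that $I^2\le\cR$.

Take next $R=1$ and $y$ arbitrary. The term with $\nabla\rho_*$ in \eqref{M} is at most $KI^2$. By Lemma \ref{alf} and \eqref{e2}, the right side is at most $KI^2+\cR$. Since $\vartheta\ge c\sigma$, the lemma follows.
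\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Combine Lemmas \ref{energy} and \ref{mor} with Lemma \ref{alf} for $\mu=\jb{x_3-y_3}^{-\kappa}$. For this weight $\mu\ge\sigma_{y,1}$, and $k$ is a positive constant. Since $\p_\tau\tilde b=\cC v+\cO(\e)$, we get
\[
\|(v,\tilde b,\p_\tau v,\p_\tau\tilde b,\cC v,\cu_hv,\cu_h\tilde b_h)\|_\cE^2\le\cR .
\]
By \eqref{f1}, $\cC^*\tilde b$ satisfies the same bound. Apply \eqref{dc} to $v$ and $\tilde b$, and to their products with $\sigma_{y,1}^{1/2}$. We obtain
\[
Y^2\le K\delta Y^2+C_0(1+Y)^{3/2}.
\]
We fix $\delta=\delta(\rho_*,\kappa)$ with $K\delta\le1/2$. Then $Y\le C_0$, which closes the induction \eqref{ind}. Together with Lemma \ref{slow} and the bound $1/p\le C_0$, this gives $\cM\le C_0$.
\end{proof}

\begin{proof}[Proof of the existence part of Theorem \ref{main}]
We use the classical theory of symmetric hyperbolic systems \cite[Chapter 2]{Ma}. For fixed $\e$ there is a unique local $H^s$ solution. It can be continued, and keeps any higher Sobolev regularity, as long as $\|W\|_s+\|1/p\|_{L^\infty}$ stays bounded.

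Suppose first that the data are as in Theorem \ref{apriori}. The function $\cM(\cdot)$ is continuous, and we may assume that $\cM(0)\le C_0$. Choose $T$ and $\e_0$ with $(T+\e_0)C(2C_0)\le1$. By Theorem \ref{apriori}, $\cM$ cannot reach $2C_0$ at any time up to $T$. So the solution exists on $[0,T]$, and $\cM(T)\le C_0$.

For general data we mollify. Since $H^4(B_y)\subset C^2$, the mollified data eventually satisfy \eqref{data1} with a fixed multiple of $M_0$, and \eqref{data2} with $2\delta$. For fixed $\e$, the corresponding solutions converge in $C([0,T];L^2)$, and the bounds pass to the limit. In the original time variable we obtain \eqref{unif}, together with
\begin{equation}\label{le}
\sup_y\sum_{|\alpha|\le s}\int_0^T\!\!\int\jb{x-y}^{-\kappa}|\p^\alpha U|^2\,dx\,dt\le C_0\,\e .
\end{equation}
\end{proof}

\section{Small Alfv\'en number limit}

\begin{proof}[Proof of the convergence part of Theorem \ref{main}]
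The bound for $U$ in \eqref{rate} is contained in \eqref{le}. The system \eqref{lim} is symmetric hyperbolic in $\R^3$. After decreasing $T$, its solution therefore satisfies $\|\bar V\|_s+\|1/\bar p\|_{L^\infty}\le C_0$ on $[0,T]$.

Write \eqref{lim} as $\p_t\bar V+A(\bar V)\p_3\bar V=0$. By \eqref{mhd},
\[
\p_tV+A(V)\p_3V=F:=-u_h\cdot\nabla_hV-\big(a^{-1}\dv_hu_h,\ \rho^{-1}(b\times\cu b)_3,\ 0\big).
\]
Let $\varphi=e^{-\jb{x-y}}$. Every term of $F$ contains a fast factor. So \eqref{unif} and \eqref{prod} give $\|F\|_{s-1,\varphi}\le C_0\|U\|_{s,\varphi}$, and \eqref{le} gives $\int_0^T\|F\|_{s-1,\varphi}^2dt\le C_0\e$.

The difference $\Xi=V-\bar V$ vanishes at $t=0$ and satisfies
\[
\p_t\Xi+A(V)\p_3\Xi=F-\big(A(V)-A(\bar V)\big)\p_3\bar V .
\]
The symmetrizer $\Sigma=\operatorname{diag}(a,\rho,1)$ is Lipschitz in $(t,x)$, uniformly in $\e$, and $|\nabla\varphi|\le\varphi$. Hence the energy $\mathcal D=\sum_{|\alpha|\le s-1}\int\varphi^2\,\Sigma\p^\alpha\Xi\cdot\p^\alpha\Xi$ obeys
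\[
\frac d{dt}\mathcal D\le C_0\mathcal D+C_0\|F\|_{s-1,\varphi}^2 .
\]
Gronwall's lemma gives $\mathcal D\le C_0\e$, uniformly in $y$. This proves \eqref{rate}.
\end{proof}

\section{Failure of the uniform estimates}

We prove Theorem \ref{sharp}, starting with a reduction to a linear problem.

\begin{lem}\label{red}
Let the data be as in Theorem \ref{sharp}, and suppose that \eqref{unif} holds for all small $\e$. Then the solution of
\begin{equation}\label{lin}
\rho_0\p_\tau v+\cC^*b=0,\qquad\p_\tau b=\cC v,\qquad(v,b)|_{\tau=0}=(u_{0,h},0),
\end{equation}
satisfies $\|(v,b)(\tau)\|_s\le N$ for all $\tau\ge0$.
\end{lem}

\begin{proof}
Fix $\tau_1$, and let $\e<T/\tau_1$. Here $1/a=\Gamma p$, so \eqref{ep} gives $|\p_\tau(p,S)|\le\e C(N)$. Hence $\rho\to\rho_0$ uniformly for $\tau\le\tau_1$. On this interval $U$ is bounded in $H^s$ and $\p_\tau U$ in $H^{s-1}$. Any weak-$*$ limit of $U$ solves \eqref{lin} and has norm at most $N$. The solution of \eqref{lin} is unique, by conservation of $\int(\rho_0|v|^2+|b|^2)$.
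\end{proof}

Cases (i) and (ii) rest on the phase mixing of Alfv\'en waves \cite{HP}.

\begin{proof}[Proof of Theorem \ref{sharp} (i) and (ii)]
On $\mathbb T^3=(\R/2\pi\mathbb Z)^3$, take any nonconstant $\rho_0=\rho_0(x_1)$ close to $1$. Then
\[
v=\cos x_3\cos(\tau/\sqrt{\rho_0})\,e_2,\qquad b=-\sqrt{\rho_0}\,\sin x_3\sin(\tau/\sqrt{\rho_0})\,e_2
\]
solves \eqref{lin}, and $\|\p_1(v,b)\|$ grows linearly in $\tau$. By Lemma \ref{red}, this proves (i).

For (ii), let $r=|x_h|$ and $\sqrt{\rho_0}=1+\eta\chi(r)\jb{x_3}^{-1}$. Here $\chi$ is smooth, positive on $(2,3)$ and zero elsewhere, and $\eta>0$ is small. Take $u_{0,h}=\chi_1(r)g(x_3)\,x_h^\perp/r$, where $\chi_1\in C_c^\infty(1,3)$, $\chi_1(2)=1$ and $0\ne g\in C_c^\infty(-1,1)$. These data satisfy \eqref{data1}--\eqref{data2} with $\kappa=1$ and some $M_0$.

The solution of \eqref{lin} has the form $v=\phi(\tau,r,x_3)\,x_h^\perp/r$, where $\rho_0\p_\tau^2\phi=\p_3^2\phi$. At $r=2$ we have $\phi=\frac12\big(g(x_3-\tau)+g(x_3+\tau)\big)$. For fixed $r\in(2,3)$, $\phi$ vanishes where $\int_1^{|x_3|}\sqrt{\rho_0}\,dx_3'>\tau$. Since $\jb{x_3}^{-1}$ is not integrable, this set contains $\{|x_3|\ge\tau-1\}$ for large $\tau$. For such $\tau$,
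\[
\|\phi(\tau,r,\cdot)-\phi(\tau,2,\cdot)\|_{L^2(\R)}\ge\tfrac12\|g\|_{L^2(\R)} .
\]
A bound $\|v\|_1\le N$ would make the left side at most $N\sqrt{r-2}$. Taking $r$ close to $2$ gives a contradiction.
\end{proof}

In case (iii) a trapped fast wave is converted into Alfv\'en waves of very short transverse wavelength.

\begin{proof}[Proof of Theorem \ref{sharp} (iii)]
Let $B=\{|x|<R_0\}$, and suppose that \eqref{unif} holds on the given set of data. By Lemma \ref{red} and linearity,
\begin{equation}\label{ub}
\|(v,b)(\tau)\|_s\le N\delta^{-1}\|u_{0,h}\|_s,\qquad\tau\ge0,
\end{equation}
for all $u_{0,h}\in C_c^\infty(B)$ and all densities $\rho_0$ in that set. Below, $c$ and $C$ depend only on $\rho_*$, $s$, $N$ and $\delta$.

\emph{Step 1: a consequence of \eqref{ub}.} Let $(v,b)$ solve \eqref{lin} with $\rho_0=\rho_*$. Let $(\phi,\psi)$ be a smooth complex solution, compactly supported in $x$, of
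\begin{equation}\label{test}
\rho_*\p_\tau\phi=\p_3\psi,\qquad\p_\tau\psi=\p_3\phi .
\end{equation}
We claim that for every $\tau_1>0$,
\begin{equation}\label{nec}
\Big\|\int_0^{\tau_1}\phi\,\p_\tau v_2\,d\tau\Big\|_{L^2(B)}\le C\|u_{0,h}\|_s\|(\phi,\psi)(0)\| .
\end{equation}

Take a real $g\in C_c^\infty(B)$ with $\|g\|\le\delta$, and put $\eta_m=m^{-s}g\sin(mx_1)$. Then $\|\eta_m\|_s\le\delta$ for large $m$. Let $(v^m,b^m)$ solve \eqref{lin} with density $\rho_*+\eta_m$ and the same data. By the energy estimate, \eqref{ub} and interpolation, $(v^m,b^m)\to(v,b)$ in $C([0,\tau_1];H^1)$. Hence $\p_\tau v^m\to\p_\tau v$ in $C([0,\tau_1];L^2)$, and $\p_\tau v^m$ is bounded in $H^{s-1}$. The functions $\omega^m=\cu_hv^m$ and $J^m=\cu_hb_h^m$ satisfy
\[
\rho_*\p_\tau\omega^m-\p_3J^m=-\nabla_h^\perp\rho_*\cdot\p_\tau v^m-\cu_h(\eta_m\p_\tau v^m),\qquad\p_\tau J^m=\p_3\omega^m .
\]
With $c_m=m^{s-1}\cos(mx_1)$, it follows from \eqref{test} that
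\begin{multline*}
\Big[\int c_m(\rho_*\omega^m\phi+J^m\psi)\Big]_0^{\tau_1}\\
=-\int_0^{\tau_1}\!\!\int c_m\phi\,\big(\nabla_h^\perp\rho_*\cdot\p_\tau v^m+\cu_h(\eta_m\p_\tau v^m)\big).
\end{multline*}
For $F\in C_c^\infty$ we have $\limsup_m\|c_mF\|_{1-s}\le C\|F\|$ and $\|c_mF\|_{-s}\to0$. By \eqref{ub} and conservation of energy for \eqref{test}, the left side is bounded in the limit by $C\|u_{0,h}\|_s\|(\phi,\psi)(0)\|$. After an integration by parts in $\tau$, the term with $\nabla_h^\perp\rho_*$ tends to zero, because $v^m$ is bounded in $H^s$. The last term tends to $-\frac12\int_0^{\tau_1}\!\int g\phi\,\p_\tau v_2$. Taking the supremum over $g$ proves \eqref{nec}.

\emph{Step 2: trapped waves.} We use the classical construction for spherically symmetric media; see \cite{Ra}. Let $r=|x|$. The function $1/(r^2\rho_*)$ tends to infinity as $r\to0$, and by hypothesis it has positive derivative somewhere. So there is an interval $[r_1,r_2]\subset(0,R_0)$ on which its minimum $m_0$ is smaller than both endpoint values. Let $f_l\ge0$ be the normalized first Dirichlet eigenfunction of
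\[
-f''+l(l+1)r^{-2}f=\lambda^2\rho_*f\quad\text{on }(r_1,r_2).
\]
The Rayleigh quotient shows that $\lambda^2/(l(l+1))\to m_0$ as $l\to\infty$. Hence $f_l''\ge cl^2f_l$ in fixed neighborhoods of the endpoints. By comparison with hyperbolic sines and by the equation, $f_l$ and its derivatives are $O(e^{-cl})$ in smaller neighborhoods. Let $\chi\in C_c^\infty(r_1,r_2)$ equal $1$ outside these, and set
\[
v_\lambda=c_l\,\chi(r)\frac{f_l(r)}r\,P_l^1\Big(\frac{x_3}r\Big)\frac{x_h}{|x_h|},
\]
where $P_l^1$ is the associated Legendre function. Each component is a radial function times a spherical harmonic of degree $l$. We choose $c_l$ so that both components have $L^2$ norm one. Since $\cu_hv_\lambda=0$, we have $\cC^*\cC v_\lambda=-\Delta v_\lambda$. Therefore
\[
\|(\cC^*\cC-\lambda^2\rho_*)v_\lambda\|\le Ce^{-c\lambda},\qquad\|v_\lambda\|_s\le C\lambda^s .
\]
Take $u_{0,h}=v_\lambda$. The energy estimate for $\rho_*\p_\tau^2+\cC^*\cC$ gives
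\begin{equation}\label{qm}
\|\p_\tau v+\lambda\sin(\lambda\tau)v_\lambda\|\le C\tau e^{-c\lambda}.
\end{equation}

\emph{Step 3: contradiction.} Let $z(x)$ solve $\p_3^2z+\lambda^2\rho_*z=0$, with $z=e^{i\lambda x_3}$ for $x_3\le-R_0$. By Gronwall's lemma, $\lambda^{-2}|\p_3z|^2+\rho_*|z|^2\le C$. Since $\operatorname{Im}(\bar z\p_3z)=\lambda$, it follows that $|z|\ge c$.

The pair $e^{-i\lambda\tau}(z,i\lambda^{-1}\p_3z)$ solves \eqref{test}. For $\tau_1\ge1$, cut off its initial values smoothly outside $\{|x_h|\le R_0,\ |x_3|\le R_0+C\tau_1\}$. By finite speed of propagation, the resulting solution $(\phi,\psi)$ is unchanged in $[0,\tau_1]\times B$, and $\|(\phi,\psi)(0)\|\le C\sqrt{\tau_1}$. Now \eqref{nec} and \eqref{qm} give, for large $\lambda$,
\[
c\lambda\tau_1-C\tau_1^2e^{-c\lambda}\le C\lambda^s\sqrt{\tau_1}.
\]
With $\tau_1=\lambda^{2s}$, this fails as $l\to\infty$. The proof is complete.
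\end{proof}

\end{document}
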